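# A sharp mixing condition for the quenched invariance principle in dynamic Markovian environments

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a finite-range random walk on $\mathbb Z^d$ whose environment consists of independent stationary Markov chains, one at each site. Let $\beta(n)$ be the absolute regularity coefficients of one chain. We prove the quenched invariance principle in every dimension when $\sum_n n\beta(n)<\infty$ and at least two steps have almost surely positive probability. The chains need not be uniformly ergodic, the walk need not be uniformly elliptic, and there is no small parameter. The mixing condition is optimal: for every non-increasing rate that tends to zero and violates it, and in every dimension, even the annealed central limit theorem can fail.

## 1. Introduction

### 1.1 The model

Let $K$ be a Markov kernel on a standard Borel space $S$, with invariant probability $\pi$. Write $\|\mu-\nu\|=\sup_B|\mu(B)-\nu(B)|$ and
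$$h_n(\eta)=\|K^n(\eta,\cdot)-\pi\|,\qquad \beta(n)=\int h_n\,d\pi .$$
The sequence $\beta$ is non-increasing. The environment $\sigma$ consists of independent stationary $K$-chains $(\sigma_t(x))_{t\ge0}$, $x\in\mathbb Z^d$.

Let $|\cdot|$ be the supremum norm, fix an integer $R\ge1$, and put $\Lambda=\{x\in\mathbb Z^d:|x|\le R\}$. For $\eta\in S^\Lambda$, let $p(\eta,\cdot)$ be a probability on $\Lambda$, measurable in $\eta$. Under the *quenched* law $P_\sigma$, the walk is the Markov chain with $X_0=0$ and
$$P_\sigma(X_{t+1}=x+z\mid X_t=x)=p\big((\sigma_t(x+y))_{y\in\Lambda},z\big).$$
Averaging over $\sigma$ gives the *annealed* law $\mathbb P$. We call the model *on-site* if $p(\eta,\cdot)$ depends only on $\eta(0)$. The on-site nearest-neighbour case is the model of Bandyopadhyay and Zeitouni [BZ].

### 1.2 Previous results

Boldrighini, Minlos and Pellegrinotti [BMP] proved a perturbative quenched central limit theorem (CLT) for finite $S$ and $d\ge3$. Bandyopadhyay and Zeitouni [BZ] assume the Doeblin condition $K(\eta,\cdot)\ge\kappa\pi$, uniform ellipticity with constant $\varepsilon$, and $\kappa+\varepsilon^2>1$. They prove a law of large numbers and an annealed invariance principle. Their quenched invariance principle needs $d>7$ and a further restriction on $\kappa$ and $\varepsilon$.

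The strongest later quenched results for this model that I know of all hold in every dimension.

* Dolgopyat, Keller and Liverani [DKL] prove the quenched CLT when the environment contracts uniformly and the walk depends weakly on it.
* Dolgopyat and Liverani [DL] remove weak dependence and ellipticity for on-site models with finite $S$ and a strictly positive transition matrix. They name weaker mixing as an open problem.
* Bethuelsen and Völlering [BV1] prove the quenched CLT for elliptic walks in finite-state environments that couple exponentially fast, uniformly in the initial state. They expect a functional version to hold under polynomial decay.

For independent chains, each of these results requires $\sup_\eta h_n(\eta)$ to decay exponentially. Under polynomial or non-uniform mixing, the known CLTs for general jump rules are annealed [RV, ABF, BV2, ABBT]. The quenched question is left open in [BV2]. Several of these papers allow dependence between sites, which is not treated here.

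### 1.3 New results

Let $A=\{z\in\Lambda: p(\eta,z)>0\text{ for }\pi^{\otimes\Lambda}\text{-a.e. }\eta\}$. Extend $X$ to real times by linear interpolation.

**Theorem 1.** *Let $d\ge1$ and suppose that $A$ has at least two elements.*

*(a) If $\sum_n\beta(n)<\infty$, there is a deterministic $v$ such that $X_n/n\to v$ almost surely.*

*(b) Suppose that*
$$\sum_{n\ge1}n\,\beta(n)<\infty. \tag{M}$$
*Then there is a deterministic matrix $\Sigma$ such that, for almost every $\sigma$, the processes*
$$B^N(t)=N^{-1/2}(X_{Nt}-Ntv),\qquad 0\le t\le1,$$
*converge in law under $P_\sigma$, in $C([0,1];\mathbb R^d)$, to Brownian motion with covariance $\Sigma$. Moreover $\ell\cdot\Sigma\ell>0$ whenever $z\mapsto \ell\cdot z$ is not constant on $A$. In particular, $\Sigma$ is positive definite if $A$ lies in no affine hyperplane.*

Condition (M) does not depend on $d$, and it averages over the initial state. It holds, for example, if $\beta(n)=O(n^{-2}(\log n)^{-1-\delta})$ for some $\delta>0$. It cannot be weakened.

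**Theorem 2.** *Let $d\ge1$, and let $\bar\beta(n)$ be non-increasing with limit $0$ and $\sum_n n\bar\beta(n)=\infty$. There is an on-site model with countable $S$, with $A=\{0,e_1,\dots,e_d\}$ and with $\beta(n)\le\bar\beta(n)$ for $n\ge1$, that has the following property. For no $v$ and no $\Sigma\ne0$ does $(X_n-nv)/\sqrt n$ converge in law to $\mathcal N(0,\Sigma)$ under $\mathbb P$. In particular, the conclusion of Theorem 1(b) fails.*

These examples are not uniformly elliptic. I do not claim that (M) is optimal among uniformly elliptic walks.

Finally, in the setting of [BZ] and [DL], ellipticity can be dropped as well.

**Theorem 3.** *Consider an on-site model in any dimension with $K(\eta,\cdot)\ge\kappa\pi$ for all $\eta$ and some $\kappa>0$. Suppose that, with positive $\pi$-probability, $p(\eta,\cdot)$ is not a point mass. Then the conclusions of Theorem 1 hold with $A$ replaced by $A_+=\{z:\int p(\eta,z)\,\pi(d\eta)>0\}$.*

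In the excluded case the walk is a deterministic function of $\sigma$, so it has no non-degenerate quenched limit.

### 1.4 Method and conventions

We do not use regeneration times. We measure in total variation how much a walker knows about the future environment, and bound this uniformly in time (Section 2). This gives a coupling with a summable tail (Section 3). A convexity argument shows that two walkers in the same environment are seldom close (Section 5). A multiscale covariance estimate then gives a variance bound that is summable under (M) (Sections 6 and 7).

Several ideas come from earlier work. Keeping only the states seen by the walker is from [DL], and forcing steps by auxiliary coins is from [CZ, BZ]. The two-walker variance along geometric sequences is due to Bolthausen and Sznitman [BS], and martingale decompositions of it appear in [BeZ]. Lemma 7 is a blocking inequality of Fuk–Nagaev type; compare [R]. The example in Theorem 2 is inspired by the layered environments of [RV, BV1].

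Besides the ergodic theorem and Donsker's theorem under Lindeberg's condition, we use two classical inequalities.

* **Bennett's maximal inequality.** If $\chi_i$ are independent and centred, $|\chi_i|\le B$ and $\sum_i\operatorname{Var}\chi_i\le W$, then $P(\max_j|\sum_{i\le j}\chi_i|\ge y)\le2(eW/(By))^{y/B}$.
* **Burkholder's weak-type inequality** [Bu]. For a real martingale $f_0,\dots,f_n$ and $y>0$, we have $y\,P\big(\sum_i(f_i-f_{i-1})^2>y^2\big)\le3E|f_n|$.

Constants $c,C>0$ may change from line to line. They never depend on the initial profiles defined below or on starting points. For a sequence $f$ and real $x\ge0$, $f(x)$ means $f(\lfloor x\rfloor)$. Sections 2–7 assume $|A|\ge2$ and $\sum\beta(n)<\infty$.

## 2. The memory of an exploration

A *profile* is a family $\lambda=(\lambda_x)_{x\in\mathbb Z^d}$ of probabilities on $S$, all but finitely many equal to $\pi$. Under $\mathbb P_\lambda$ the chains are independent and $\sigma_0(x)$ has law $\lambda_x$. The stationary profile $\lambda_x\equiv\pi$ gives $\mathbb P$. The *memory* of $\lambda$ is
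$$M_\lambda(n)=\sum_x\|\lambda_xK^n-\pi\|.$$
It is non-increasing in $n$ and invariant under translations of $\lambda$. Put
$$V_m(\lambda)=1+\sum_{n=1}^mM_\lambda(n),\qquad V(\lambda)=V_\infty(\lambda).$$

An *exploration* observes, at each time $t$, the states $\sigma_t(x)$ for $x$ in an $\mathcal F_t$-measurable set of at most $w:=2|\Lambda|$ sites. Here $\mathcal F_t$ is generated by the observations and auxiliary variables from times strictly before $t$. The auxiliary variables are independent of each other and of $\sigma$.

Set $\lambda^t_x=K^{t-u}(\sigma_u(x),\cdot)$ if $u$ is the last time before $t$ at which $x$ was observed. Set $\lambda^t_x=\lambda_xK^t$ if there is no such time. Then:

> Given $\mathcal F_t$, the processes $(\sigma_{t+n}(x))_{n\ge0}$ are independent $K$-chains with initial profile $\lambda^t$.

This follows by induction on $t$, since conditioning a product measure on some coordinates leaves the others unchanged. We write $M_t=M_{\lambda^t}$ and
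$$D(n)=8w\sum_{k>n/2}\beta(k).$$
Thus $D(n)$ decreases to $0$. Under (M), $D$ is summable and $D(n)\le C/n$.

**Lemma 4.** *For every exploration, every profile $\lambda$, and all integers $t\ge0$ and $n\ge1$,*
$$\mathbb E_\lambda M_t(n)\le D(n)+M_\lambda(t/3).$$

*Proof.* We first show that, for $s\le t$,
$$\mathbb E_\lambda M_t(n)\le w(t-s)\beta(n)+\mathbb E_\lambda M_s(t-s). \tag{2.1}$$
Let $\delta_x=\|\lambda^s_xK^{t-s}-\pi\|$. A site $x$ not observed during $[s,t)$ contributes at most $\delta_x$ to $M_t(n)$. By convexity, any site contributes at most
$$\int h_n\,d\lambda^t_x=\mathbb E_\lambda[h_n(\sigma_t(x))\mid\mathcal F_t].$$
The event that the first observation of $x$ in $[s,t)$ occurs at time $u$ belongs to $\mathcal F_u$. On this event, since $0\le h_n\le1$,
$$\mathbb E_\lambda[h_n(\sigma_t(x))\mid\mathcal F_u]=\int h_n\,d(\lambda^s_xK^{t-s})\le\beta(n)+\delta_x .$$
At most $w(t-s)$ sites are observed during $[s,t)$. Summing over $u$ and $x$ gives (2.1).

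Now put $n_j=2^jn$ and $t_0=t$. As long as $t_j>4n_j$, put $t_{j+1}=t_j-n_{j+1}$. Let $J$ be the first index with $t_J\le4n_J$. Apply (2.1) on $[t_{j+1},t_j]$ for $j<J$, and then on $[0,t_J]$. This gives
$$\mathbb E_\lambda M_t(n)\le4w\sum_{j=0}^Jn_j\beta(n_j)+M_\lambda(t_J).$$
The first term is at most $D(n)$, because $n_j\beta(n_j)\le2\sum_{n_j/2<k\le n_j}\beta(k)$. If $J\ge1$, then $t_J>n_J$ and $t-t_J\le2n_J$. So $t_J\ge t/3$ in all cases. ∎

In particular, under (M) and from the stationary profile,
$$\sup_t\mathbb E\,V(\lambda^t)\le C. \tag{2.2}$$

Fix distinct $a,b\in A$ with $a\ne0$. We realise the walk by
$$O_t=(\sigma_t(X_t+y))_{y\in\Lambda},\qquad \Delta_t:=X_{t+1}-X_t=\Psi(O_t,U_t).$$
Here the $U_t$ are independent uniform variables on $(0,1]$, and $\Psi(\eta,U_t)$ has law $p(\eta,\cdot)$. We choose $\Psi$ measurable, with $\Psi(\eta,u)=a$ for $u\le p(\eta,a)$ and $\Psi(\eta,u)=b$ for $u>1-p(\eta,b)$.

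One walker is an exploration. So are two walkers with independent uniforms in the same environment. This remains true if we condition finitely many of the uniforms to lie in given intervals.

Let $S_\varepsilon=\{\eta\in S^\Lambda:\min(p(\eta,a),p(\eta,b))<\varepsilon\}$.

**Lemma 5.** *For each $\delta>0$ there are $\varepsilon\in(0,1)$ and $t_*$ such that, for all $\lambda$ and $t\ge t_*$,*
$$\mathbb P_\lambda(O_t\in S_\varepsilon)\le\delta+M_\lambda(t/4).$$
*The same bound holds after any conditioning of the uniforms as above.*

*Proof.* Choose $n\ge1$ with $D(n)\le\delta/2$, and let $t\ge4n$. Given $\mathcal F_{t-n}$, the law of $\sigma_t$ is within $M_{t-n}(n)$ of $\pi^{\otimes\mathbb Z^d}$, and $X_t$ lies in a known set of $(2Rn+1)^d$ sites. By Lemma 4, the probability is at most
$$(2Rn+1)^d\,\pi^{\otimes\Lambda}(S_\varepsilon)+D(n)+M_\lambda((t-n)/3).$$
The first term tends to $0$ with $\varepsilon$, because $a,b\in A$. Also $(t-n)/3\ge t/4$. ∎

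## 3. Coupling two initial profiles

Let $Z_t=(\lambda^t_{X_t+x})_x$ be the profile seen from a single walker. Given the past, $O_t$ has law $\bigotimes_{y\in\Lambda}Z_t(y)$, and $Z_{t+1}$ is a function of $(Z_t,O_t,U_t)$.

We couple two such processes, started at the origin with profiles $\lambda$ and $\lambda'$. They use the same $U_t$. Given their joint past $\mathcal G_t$, the pairs $(O_t(y),O'_t(y))$, $y\in\Lambda$, are independent of each other and of the uniforms, and each pair is maximally coupled.

Each copy has its original law, also conditionally on the uniforms, so Lemmas 4 and 5 apply to it. The pair $(Z_t,Z'_t)$ is a Markov chain. Write $\mathbf P$ for the coupling and put
$$\bar M_t=M_t+M'_t,\qquad \tau=\inf\{n\ge0:O_t=O'_t\text{ for all }t\ge n\}.$$

**Proposition 6.** *There is a non-increasing sequence $\gamma(n)\to0$ such that, for all $\lambda,\lambda'$ and $n\ge0$,*
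$$\mathbf P(\tau>n)\le\gamma(n)+C\bar M_0(n/7).$$
*Under (M), $\gamma$ can be chosen summable.*

*Proof.* It suffices to treat large $n$.

**Step 1: agreement persists.** Fix $s\le u$. Give the label $x$ to the site $X_s+x$ of the first copy and to the site $X'_s+x$ of the second. As long as their steps from time $s$ agree, the two copies observe the same labels.

Let $\mathcal B(s,u)$ be the event that, for some $t\ge u$, the steps agree during $[s,t)$ and at time $t$ the copies find different states at a label not observed during $[s,t)$.

If the steps have agreed and label $x$ is first observed at time $t\ge u$, the conditional probability of a mismatch there is
$$\|Z_s(x)K^{t-s}-Z'_s(x)K^{t-s}\|\le\|Z_s(x)K^{u-s}-\pi\|+\|Z'_s(x)K^{u-s}-\pi\|.$$
Each label has at most one first observation, so
$$\mathbf P(\mathcal B(s,u)\mid\mathcal G_u)\le\bar M_s(u-s). \tag{3.1}$$
Once a label has been observed with equal states, its two conditional laws coincide. Its later observations then match for as long as the steps agree. Hence, almost surely,
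$$O_t=O'_t\text{ for all }t\in[s,u),\ \text{ and }\mathcal B(s,u)\text{ fails}\quad\Longrightarrow\quad\tau\le s. \tag{3.2}$$

**Step 2: one attempt.** We claim that there is $\kappa_0>0$ such that, for all large $n$ and all $\lambda,\lambda'$,
$$\mathbf P(\tau>n)\le1-\kappa_0+C\bar M_0(n/7). \tag{3.3}$$
Choose $L\ge2R$ with $D(L)\le1/16$. Take $\varepsilon$ from Lemma 5 with $\delta=1/(24L)$. Put $T=n-2L$, and let $\mathcal U$ be the event that $U_t\le\varepsilon$ for all $t\in[T,T+3L)$.

Suppose that $\mathcal U$ occurs and neither copy makes an observation in $S_\varepsilon$ during $[T,T+3L)$. Then both take the step $a$ throughout this interval. Since $a\ne0$, two observations of one label in this interval are at most $2R$ time units apart. So a label observed during $[T+2L,T+3L)$ was not observed during $[T,T+L)$.

If in addition $\mathcal B(T,T+L)$ fails, the observations therefore match throughout $[T+2L,T+3L)$. If $\mathcal B(T+2L,T+3L)$ also fails, (3.2) gives $\tau\le n$.

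Apply (3.1) and Lemmas 4 and 5 conditionally on $\mathcal U$. For large $n$ we obtain
$$\mathbf P(\tau>n\mid\mathcal U)\le4D(L)+6L\delta+(3L+2)\bar M_0(T/4)\le\tfrac12+C\bar M_0(n/7).$$
This proves (3.3) with $\kappa_0=\varepsilon^{3L}/2$.

**Step 3: repeated attempts.** Suppose that $m\ge7$, $\rho\le1-\kappa_0$, and
$$\mathbf P(\tau>m)\le\rho+C_1\bar M_0(m/7)\quad\text{for all }\lambda,\lambda'.$$
We claim that, for $j\ge1$ and $n\ge4jm$,
$$\mathbf P(\tau>n)\le\rho^j+C'\big(D(m/7)+\bar M_0(n/7)\big), \tag{3.4}$$
where $C'$ depends only on $C_1$ and $\kappa_0$.

Put $t_i=n-2(j-i)m$ for $0\le i\le j$, so that $t_0\ge n/2$. Let $\mathcal N_0$ be the whole space. For $i\ge1$, let $\mathcal N_i$ be the event that $O_t\ne O'_t$ for some $t\in[t_i-m,t_i)$. Put $e_*=2D(m/7)+\bar M_0(n/7)$.

The Markov property at $t_i$ and Lemma 4 give
$$\mathbf P(\mathcal N_{i+1}\cap\mathcal N_i)\le\rho\,\mathbf P(\mathcal N_i)+C_1e_*.$$
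For $i\ge1$, (3.1), (3.2) and Lemma 4 give $\mathbf P(\mathcal N_i^c\cap\{\tau>t_i\})\le e_*$. Hence $\mathbf P(\mathcal N_{i+1})\le\rho\,\mathbf P(\mathcal N_i)+(C_1+1)e_*$ for $0\le i<j$, and
$$\mathbf P(\tau>n)\le\mathbf P(\mathcal N_j)+e_*\le\rho^j+\big(1+(C_1+1)/\kappa_0\big)e_*.$$
This proves (3.4).

**Step 4: two applications of (3.4).** First use (3.3), with $m=\lfloor\sqrt n\rfloor$ and $j=\lfloor m/4\rfloor$. This proves the first assertion, with
$$\gamma_1(n)=(1-\kappa_0)^{j}+CD(m/7).$$
Under (M) we have $\gamma_1(n)\le Cn^{-1/2}$. Apply (3.4) again, now with $m=\lfloor n/16\rfloor$, $j=4$ and $\rho=\gamma_1(m)$. We may then take $\gamma(n)=Cn^{-2}+CD(n/112)$, which is summable. ∎

The steps of the two copies agree from time $\tau$ on. Under (M), summing the bound of Proposition 6 therefore gives
$$\mathbf E\max_{t\le m}|X_t-X'_t|\le2R\,\mathbf E[\tau\wedge m]\le C\big(V_m(\lambda)+V_m(\lambda')\big). \tag{3.5}$$

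## 4. Annealed estimates

Let $Q_n$ be the law of $(\Delta_{n+t})_{t\ge0}$ under $\mathbb P$. Apply Proposition 6 to $Z_s$ and the stationary profile, and then use Lemma 4. For all $s,n\ge0$ we get
$$\mathbb E\,\big\|\mathbb P\big((\Delta_{s+n+t})_{t\ge0}\in\cdot\mid\mathcal F_s\big)-Q_n\big\|\le\alpha(n), \tag{4.1}$$
where $\alpha(n)=\gamma(n)+CD(n/7)+\mathbf 1_{n<7}$ with $C\ge1$. The sequence $\alpha$ decreases to $0$, and it is summable under (M).

**Proof of Theorem 1(a).** By (4.1), $\|Q_{s+n}-Q_n\|\le\alpha(n)$. So $Q_n$ converges in total variation to a law $Q$ that is invariant under the shift $\Theta$, and $\|Q_n-Q\|\le\alpha(n)$.

If the event $F$ depends on the first $k$ coordinates and $G$ is any event, (4.1) gives
$$|Q_s(F\cap\Theta^{-k-n}G)-Q_s(F)Q_n(G)|\le\alpha(n).$$
Letting $s\to\infty$ and then $n\to\infty$ shows that $Q$ is mixing, hence ergodic.

Put $v=E_Q\Delta_0$. The event that the averages of the steps converge to $v$ has $Q$-probability one. It is shift invariant, so its $Q_n$-probability does not depend on $n$. Hence its $Q_0$-probability is one. ∎

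**From here to the end of Section 7 we assume (M).** By (4.1),
$$|\mathbb E\Delta_n-v|\le C\alpha(n),\qquad|\operatorname{Cov}(\Delta_s,\Delta_{s+1+n})|\le C\alpha(n).$$
Also $\operatorname{Cov}(\Delta_s,\Delta_{s+n})\to\operatorname{Cov}_Q(\Delta_0,\Delta_n)$ as $s\to\infty$. By summation and dominated convergence, there is a matrix $\Sigma$ with
$$|\mathbb EX_m-mv|\le C,\qquad|\operatorname{Cov}(X_{s+m}-X_s)|\le Cm,\qquad m^{-1}\operatorname{Cov}(X_m)\to\Sigma. \tag{4.2}$$

Put $X^*_m=\max_{t\le m}|X_t-X_0-tv|$.

**Lemma 7.** *For all $m,x\ge1$ and every profile $\lambda$,*
$$\mathbb P_\lambda(X^*_m>x)\le C\Big(\frac{m^2}{x^4}+\frac mx\,\alpha(cx)+\frac{V(\lambda)}x\Big).$$
*For the stationary profile, the last term can be omitted.*

*Proof.* By (3.5) and Markov's inequality, it suffices to treat the stationary profile. We may assume that $x$ is large, and consider one coordinate at a time.

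Put $q=\lfloor x/(20R)\rfloor$. For $(i+1)q\le m$, let $\chi_i$ be $X_{(i+1)q}-X_{iq}$ minus its mean. Then $|\chi_i|\le B:=2Rq\le x/10$, and $\sum_i\operatorname{Var}\chi_i\le Cm$ by (4.2).

By (4.2), a deviation larger than $x$ forces a partial sum of the even-indexed $\chi_i$, or of the odd-indexed ones, to exceed $x/3\ge2B$ in absolute value.

By (4.1), the conditional law of $\chi_i$ given $\mathcal F_{(i-1)q}$ is within $2\alpha(q)$ of its unconditional law, in expected total variation. So the joint law of each parity class is within $2(m/q)\alpha(q)$ of the product of its marginals. Under the product law, Bennett's inequality with $y=2B$ gives the bound $C(m/B^2)^2\le Cm^2/x^4$. ∎

Integrating the stationary bound gives
$$\frac1m\,\mathbb E\big[(X^*_m)^2;\,X^*_m>x\big]\le C\Big(\frac m{x^2}+x\alpha(cx)+\int_x^\infty\alpha(cy)\,dy\Big). \tag{4.3}$$
The last two terms tend to $0$ as $x\to\infty$, because $\alpha$ is monotone and summable.

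## 5. Two walkers are seldom close

Let $X,\tilde X$ be two walkers in the same environment, driven by independent uniforms $U_t,\tilde U_t$. From now on $\mathcal F_t$, $\lambda^t$ and $M_t$ refer to their joint exploration. Fix $\ell\in\mathbb R^d$ with $\ell\cdot a\ne\ell\cdot b$, and put $y_t=\ell\cdot(X_t-\tilde X_t)$. Constants may depend on $\ell$.

Given $\mathcal F_u$, the future displacement of each walker is that of a single walk whose profile is a translate of $\lambda^u$. So (3.5) gives
$$\big|\mathbb E_\lambda[y_{u+n}-y_u\mid\mathcal F_u]\big|\le C_2V_n(\lambda^u). \tag{5.1}$$

**Lemma 8.** *For all large $m$, all starting points, and all profiles with $mM_\lambda(m/6)\le1$,*
$$\mathbb E_\lambda|y_m-y_0|\ge c\sqrt m.$$

*Proof.* Consider the martingale $Y_u=\mathbb E_\lambda[y_m\mid\mathcal F_u]$, $0\le u\le m$. By (5.1), $|Y_u-y_u|\le C_2V_m(\lambda^u)$. We claim that there are constants $L$ and $c_0>0$ such that
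$$\mathbb P_\lambda(|Y_{u+L}-Y_u|\ge1)\ge c_0\qquad\text{for }2m/3\le u\le m-L. \tag{5.2}$$

For $t\ge m/2$, Lemma 4 gives $\mathbb E_\lambda V_m(\lambda^t)\le C_3:=2+\sum_{n\ge1}D(n)$. This also holds after conditioning on the uniforms. Choose $L$ with $L|\ell\cdot(a-b)|\ge1+8C_2C_3$, and take $\varepsilon$ from Lemma 5 with $\delta=1/(16L)$.

Condition on the event that $U_t\le\varepsilon$ and $\tilde U_t>1-\varepsilon$ for all $t\in[u,u+L)$. This event has probability $\varepsilon^{2L}$. Under this conditioning:

* The probability that either walker makes an observation in $S_\varepsilon$ during $[u,u+L)$ is at most $2L(\delta+1/m)\le1/4$.
* The probability that $V_m(\lambda^u)+V_m(\lambda^{u+L})>8C_3$ is at most $1/4$.

If neither happens, then $y_{u+L}-y_u=L\,\ell\cdot(a-b)$, and so $|Y_{u+L}-Y_u|\ge1$. This proves (5.2) with $c_0=\varepsilon^{2L}/2$.

Now sample $Y$ at time $0$, at the times $\lceil2m/3\rceil+iL\le m$ with $i\ge0$, and at time $m$. Let $J$ be the number of increments of the sampled martingale with absolute value at least $1$. Then $J\le m$, and $\mathbb E_\lambda J\ge2c_1m$ for some $c_1>0$ by (5.2). Hence $\mathbb P_\lambda(J>c_1m)\ge c_1$. Burkholder's inequality for the sampled martingale $Y-y_0$ gives $c_1\sqrt{c_1m}\le3\,\mathbb E_\lambda|y_m-y_0|$. ∎

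**Non-degeneracy of $\Sigma$.** If $\ell\cdot z$ is not constant on $A$, we may choose $a,b$ with $\ell\cdot a\ne\ell\cdot b$. Start both walkers at $0$ with the stationary profile. Lemma 8 gives
$$c\sqrt m\le\mathbb E|y_m|\le2\operatorname{Var}(\ell\cdot X_m)^{1/2}.$$
So $\ell\cdot\Sigma\ell>0$ by (4.2).

For the rest of the proof, $\ell$ is a coordinate vector with $\ell\cdot a\neq\ell\cdot b$, the integer $N$ is large, and
$$m=\lfloor N^{3/4}\rfloor,\qquad k=\lceil N/m\rceil.$$

**Lemma 9.** *Start both walkers at $0$ with the stationary profile. For $r\ge\sqrt m$,*
$$\frac1k\sum_{j=0}^{k-1}\mathbb P\big(|X_{jm}-\tilde X_{jm}|\le r\big)\le\frac{Cr}{\sqrt N}+m\alpha(m).$$

*Proof.* Let $\varphi(y)=\sqrt{r^2+y^2}$ and
$$\Phi(y,z)=\varphi(y+z)-\varphi(y)-\varphi'(y)z\ge0.$$
We have $\varphi''\ge c/r$ on $[-2r,2r]$. Together with convexity, this gives
$$\Phi(y,z)\ge c\,\psi(|z|)\quad\text{for }|y|\le r,\qquad\text{where }\psi(z)=\frac{z^2}{r+z}.$$
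The function $\psi$ is convex and increasing on $[0,\infty)$.

Put $z_j=y_{(j+1)m}-y_{jm}$. Since $|\varphi'|\le1$, (5.1) and (2.2) give $|\mathbb E[\varphi'(y_{jm})z_j]|\le C$. By telescoping and (4.2),
$$\sum_{j<k}\mathbb E\,\Phi(y_{jm},z_j)\le\mathbb E|y_{km}|+Ck\le C\sqrt N.$$

Let $G_j=\{mM_{jm}(m/6)\le1\}\in\mathcal F_{jm}$. On $G_j\cap\{|y_{jm}|\le r\}$, Lemma 8 and Jensen's inequality give
$$\mathbb E[\Phi(y_{jm},z_j)\mid\mathcal F_{jm}]\ge c\,\psi(c\sqrt m)\ge cm/r.$$
Hence $\sum_{j<k}\mathbb P(G_j,\ |y_{jm}|\le r)\le Cr\sqrt N/m$. Finally, Lemma 4 gives $\mathbb P(G_j^c)\le mD(m/6)\le m\alpha(m)$. ∎

## 6. The covariance created in one block

Let $\mathcal D=\{2^i\sqrt m:i\ge0\}\cap[0,\sqrt N]$. For a sufficiently small constant $c_*\in(0,1)$, put
$$\theta(x)=\frac mN\Big(\frac m{x^2}+x\,\alpha(c_*x)\Big).$$

**Lemma 10.** *Start the walkers at distance $r_0=|X_0-\tilde X_0|$ with profile $\lambda$. Put $\xi=X_m-X_0-mv$, and define $\tilde\xi$ likewise. If $g,\tilde g:\mathbb R^d\to[-1,1]$ are $N^{-1/2}$-Lipschitz, then*
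$$\big|\operatorname{Cov}_\lambda(g(\xi),\tilde g(\tilde\xi))\big|\le\frac{CV(\lambda)}{\sqrt N}+C\sum_{x\in\mathcal D}\theta(x)\,\mathbf 1\{r_0\wedge\sqrt N<2x\}.$$

*Proof.* After subtracting the values at $0$, we may assume that $|g(z)|$ and $|\tilde g(z)|$ are at most $2(|z|N^{-1/2}\wedge1)$.

Suppose first that $r_0<\sqrt m$. By (3.5) and (4.2),
$$\mathbb E_\lambda\big[(|\xi|^2/N)\wedge1\big]\le Cm/N+CV(\lambda)/\sqrt N,$$
and the same holds for $\tilde\xi$. Since $\theta(\sqrt m)\ge m/N$, the claim follows from the Cauchy–Schwarz inequality.

Now let $r_0\ge\sqrt m$, and let $r$ be the largest element of $\mathcal D$ with $r\le r_0$. Every $x\in\mathcal D$ with $x\ge r$ satisfies $r_0\wedge\sqrt N<2x$. Let $\mathbb P^\otimes_\lambda$ be the law under which the walkers use two independent environments, each with profile $\lambda$. Each walker has the same marginal law under $\mathbb P_\lambda$ and $\mathbb P_\lambda^\otimes$. Put
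$$T=m\wedge\inf\{t\in\mathbb Z_{\ge0}:|X_t-\tilde X_t|<r/2\}.$$

**Step 1: decoupling up to time $T$.** Let $\delta_T$ be the total variation distance between the laws of $(O_t,\tilde O_t,U_t,\tilde U_t)_{t<T}$ under $\mathbb P_\lambda$ and $\mathbb P_\lambda^\otimes$. We claim that
$$\delta_T\le C\Big(\frac mr\,\alpha(cr)+\frac{V(\lambda)}r\Big). \tag{6.1}$$

Let $\mu^t$ be the profile computed from the observations of $X$ alone, and define $\tilde\mu^t$ likewise. Before time $T$, the sets $X_t+\Lambda$ and $\tilde X_t+\Lambda$ are disjoint. Coupling the conditional laws maximally, one time step after another, gives
$$\delta_T\le\mathbb E_\lambda\sum_{t<T}\Big(\sum_{x\in X_t+\Lambda}\|\lambda^t_x-\mu^t_x\|+\sum_{x\in\tilde X_t+\Lambda}\|\lambda^t_x-\tilde\mu^t_x\|\Big).$$
By symmetry it suffices to bound the first inner sum. Put $q=\lfloor r/(10R)\rfloor$.

A term $\|\lambda^t_x-\mu^t_x\|$ vanishes unless the last observation of $x$ before $t$ was made by $\tilde X$, say at time $u$. In that case
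$$r/2\le|X_t-\tilde X_t|\le2R+R(t-u),$$
so $t-u>2q$. Let $i=\lfloor t/q\rfloor-1$. Then $i\ge1$ and $u<iq\le t-q$. Neither walker observes $x$ during $[iq,t)$, and therefore
$$\|\lambda^t_x-\mu^t_x\|\le\|\lambda^{iq}_xK^q-\pi\|+\|\mu^{iq}_xK^q-\pi\|.$$
Each pair $(i,x)$ arises from at most one $t$, since $t$ is the first time from $iq$ on at which $x$ is observed.

Apply Lemma 4 to the joint exploration and to the exploration by $X$ alone. The expected sum is at most
$$\sum_{1\le i\le m/q}\mathbb E_\lambda\big[M_{\lambda^{iq}}(q)+M_{\mu^{iq}}(q)\big]\le\frac{2m}qD(q)+2\sum_{i\ge1}M_\lambda(iq/3).$$
The last sum is at most $CV(\lambda)/q$ by monotonicity, and $D(q)\le\alpha(q)$. This proves (6.1).

**Step 2: large displacements.** Let $H=\{X^*_m\le r/4,\ \tilde X^*_m\le r/4\}$. On $H$ we have $T=m$. So $g(\xi)\tilde g(\tilde\xi)\mathbf 1_H$ is a function of the stopped sequence in Step 1, and it is bounded by $r^2/N$. By (6.1), its expectations under the two laws differ by at most
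$$2\delta_T\,r^2/N\le C\theta(r)+CV(\lambda)/\sqrt N.$$

Under either law, the expectation of $|g(\xi)\tilde g(\tilde\xi)|\mathbf 1_{H^c}$ is at most four times the sum, over the two walkers, of
$$\mathbb E_\lambda\Big[\frac{(X^*_m)^2}N\wedge1;\ X^*_m>\frac r4\Big]\le4\sum_{x\in\mathcal D,\ x\ge r}\frac{x^2}N\,\mathbb P_\lambda\Big(X^*_m>\frac x4\Big).$$
By Lemma 7 and the bound $\sum_{x\in\mathcal D}x\le2\sqrt N$, this is at most
$$C\sum_{x\in\mathcal D,\ x\ge r}\theta(x)+CV(\lambda)/\sqrt N.$$
The covariance is the difference between the expectations of $g(\xi)\tilde g(\tilde\xi)$ under the two laws, so the lemma follows. ∎

## 7. Proof of Theorem 1(b)

Let $W$ be Brownian motion with covariance $\Sigma$. Fix a $1$-Lipschitz function $F:C([0,1];\mathbb R^d)\to[-1,1]$. Fix an integer $l\ge1$, and put $N_i=\lfloor(1+1/l)^i\rfloor$.

Call a function of $N$ *negligible* if it is summable along $(N_i)$. Negative powers of $N$ are negligible. Since $\alpha$ is monotone and summable, so are
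$$m\,\alpha(m),\qquad\sqrt N\,\alpha(c\sqrt N),\qquad N^{-1/2}\sum_{n\le\sqrt N}n\,\alpha(n). \tag{7.1}$$
For the first two this is Cauchy condensation. For the third, exchange the sums and use $\sum_{i:N_i\ge n^2}N_i^{-1/2}\le C_l/n$.

**Step 1: passing to blocks.** Put $\xi_j=X_{jm}-X_{(j-1)m}-mv$ for $1\le j\le k$. Let $\hat B^N$ be the polygonal path from $0$ with increment $\xi_j/\sqrt N$ on $[(j-1)m/N,jm/N]$, restricted to $[0,1]$.

Apply Lemma 7 at the start of each block and use (2.2). For each $\delta>0$,
$$\mathbb P\big(\|B^N-\hat B^N\|_\infty>2\delta\big)\le C_\delta\big(N^{-1/4}+\sqrt N\,\alpha(c\delta\sqrt N)\big).$$
This is negligible. Hence, for almost every $\sigma$,
$$E_\sigma F(B^{N_i})-E_\sigma F(\hat B^{N_i})\to0. \tag{7.2}$$

**Step 2: independent blocks.** Write $F(\hat B^N)=f(\xi_1,\dots,\xi_k)$. The function $f$ is bounded by $1$ and is $N^{-1/2}$-Lipschitz in each variable. Let $\zeta_1,\dots,\zeta_k$ be independent, each with the $\mathbb P$-law of $X_m-mv$. Define
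$$f_j(z_1,\dots,z_j)=E f(z_1,\dots,z_j,\zeta_{j+1},\dots,\zeta_k).$$
By (4.2), $k|E\zeta_1|/\sqrt N\to0$ and $k\operatorname{Cov}(\zeta_1)/N\to\Sigma$. Lindeberg's condition follows from (4.3) with $x=\delta\sqrt N$. Donsker's theorem for triangular arrays gives
$$f_0\to EF(W)\qquad\text{as }N\to\infty. \tag{7.3}$$

**Step 3: the variance bound.** Take two walkers started at $0$ in the same stationary environment. Put $\Gamma_j=f_j(\xi_1,\dots,\xi_j)$, and define $\tilde\Gamma_j$ likewise. By (3.5),
$$\big|\mathbb E[\Gamma_{j+1}\mid\mathcal F_{jm}]-\Gamma_j\big|\le CV(\lambda^{jm})/\sqrt N,$$
and the same holds for $\tilde\Gamma$. Let $\mathcal C_j=\operatorname{Cov}(\Gamma_{j+1},\tilde\Gamma_{j+1}\mid\mathcal F_{jm})$. Telescoping and (2.2) give
$$|\mathbb E\Gamma_k-f_0|\le\frac{Ck}{\sqrt N},\qquad\big|\mathbb E[\Gamma_k\tilde\Gamma_k]-f_0^2\big|\le\frac{Ck}{\sqrt N}+\sum_{j<k}\mathbb E|\mathcal C_j|.$$
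The walkers are independent given $\sigma$, so $\mathbb E[\Gamma_k\tilde\Gamma_k]=\mathbb E\big[(E_\sigma F(\hat B^N))^2\big]$. Therefore
$$\mathbb E\big[(E_\sigma F(\hat B^N)-f_0)^2\big]\le CN^{-1/4}+\sum_{j<k}\mathbb E|\mathcal C_j|. \tag{7.4}$$

For each $x\in\mathcal D$ we have
$$\frac1k\sum_{j<k}\mathbb P\big(|X_{jm}-\tilde X_{jm}|\wedge\sqrt N<2x\big)\le\frac{Cx}{\sqrt N}+m\alpha(m).$$
This follows from Lemma 9 if $2x\le\sqrt N$, and is trivial otherwise. Apply Lemma 10 conditionally on $\mathcal F_{jm}$, and use (2.2) and $km\le2N$:
$$\sum_{j<k}\mathbb E|\mathcal C_j|\le CN^{-1/4}+C\sum_{x\in\mathcal D}\Big(\frac m{x^2}+x\alpha(c_*x)\Big)\Big(\frac x{\sqrt N}+m\alpha(m)\Big).$$
The set $\mathcal D$ is a geometric progression starting at $\sqrt m$, and $\alpha$ is monotone and summable. So
$$\sum_{x\in\mathcal D}\Big(\frac m{x^2}+x\alpha(c_*x)\Big)\le C,\qquad\sum_{x\in\mathcal D}\frac mx\le2\sqrt m,\qquad\sum_{x\in\mathcal D}x^2\alpha(c_*x)\le C\sum_{n\le\sqrt N}n\alpha(n).$$
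Inserting these bounds in (7.4) gives
$$\mathbb E\big[(E_\sigma F(\hat B^N)-f_0)^2\big]\le C\Big(N^{-1/8}+m\alpha(m)+N^{-1/2}\sum_{n\le\sqrt N}n\alpha(n)\Big).$$
The right side is negligible by (7.1). With (7.2) and (7.3), this shows that $E_\sigma F(B^{N_i})\to EF(W)$ for almost every $\sigma$.

**Step 4: the full sequence.** On a separable metric space, weak convergence is determined by a countable family of bounded Lipschitz functions. So for almost every $\sigma$ and every $l$, the sequence $B^{N_i}$ converges in law to $W$ under $P_\sigma$. Fix such a $\sigma$.

Given $N$, let $N_i$ be the first term with $N_i\ge N$. Then $B^N(t)=\sqrt{N_i/N}\,B^{N_i}(tN/N_i)$. For large $N$ it follows that $\|B^N-B^{N_i}\|_\infty\le\omega_l(B^{N_i})$, where
$$\omega_l(\phi)=\frac2l\|\phi\|_\infty+\sup_{|s-t|\le2/l}|\phi(s)-\phi(t)|.$$
The functional $\omega_l$ is continuous. Hence, for every $F$ as above,
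$$\limsup_{N\to\infty}|E_\sigma F(B^N)-EF(W)|\le E[2\wedge\omega_l(W)].$$
The right side tends to $0$ as $l\to\infty$. The assertion on $\Sigma$ was proved in Section 5. ∎

## 8. Proof of Theorem 2

We may replace $\bar\beta$ by $\bar\beta\wedge1$. For $j\ge1$, put $p_j=\frac12(\bar\beta(2^j)-\bar\beta(2^{j+1}))$. Then $\bar\beta(2^j)=2\sum_{i\ge j}p_i$. By condensation $\sum_j4^j\bar\beta(2^j)=\infty$, and hence
$$\sum_j4^jp_j=\infty. \tag{8.1}$$

**The chain.** Let $I_{j,t}$, for $j\ge1$ and $t\in\mathbb Z$, be independent Bernoulli variables with means $2^{-j}p_j$. If $I_{j,t}=1$, we say that a mark of level $j$ is born at time $t$. It lives for $2^j$ time units. The state at time $t$ lists the living marks with their ages:
$$\sigma_t=\{(j,i):\ 0\le i<2^j,\ I_{j,t-i}=1\}.$$
Its expected size is $\sum_jp_j<\infty$. So $(\sigma_t)$ is a stationary Markov chain on a countable set.

Run two copies from independent stationary states, with the same births at times $t\ge1$. They agree at time $n$ unless one of the initial states contains a mark of a level $j$ with $2^j>n$. Hence
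$$\beta(n)\le2\sum_{j:\,2^j>n}p_j\le\bar\beta(n).$$

**The walk.** Let $j(\eta)$ be the highest level present in $\eta$, with $j(\emptyset)=0$. Put
$$p(\eta,e_i)=\frac{2^{-j(\eta)-1}}d\quad(1\le i\le d),\qquad p(\eta,0)=1-2^{-j(\eta)-1}.$$
The walk never returns to a site that it has left. When it arrives at a site, the chain there is stationary and independent of the walk's past. So under $\mathbb P$ the successive holding times $H_1,H_2,\dots$ are i.i.d. They are finite, since a stationary chain on a countable set returns to its initial state infinitely often.

With probability at least $1-e^{-p_j/2}\ge p_j/4$, the initial state at the origin contains a mark of level $j$ and age less than $2^{j-1}$. In that case, each of the first $2^{j-1}$ steps is non-zero with probability at most $2^{-j-1}$ while the walker is at the origin. Therefore $\mathbb P(H_1>2^{j-1})\ge p_j/8$. By (8.1), $\mathbb EH_1^2=\infty$.

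**Failure of the CLT.** Suppose that $(X_n-nv)/\sqrt n$ converges in law to $\mathcal N(0,\Sigma)$ with $\Sigma\ne0$. The coordinates of $X_n$ are non-negative, so those of $v$ are too. Also $v\ne0$, since otherwise the limit law would be supported in the non-negative orthant. Thus $u=\sum_iv_i>0$.

The number $J_n$ of jumps up to time $n$ is the sum of the coordinates of $X_n$. So $(J_n-nu)/\sqrt n$ is tight. Let $T_n=H_1+\dots+H_n$. Since $\{T_n\le t\}=\{J_t\ge n\}$, the sequence $(T_n-n/u)/\sqrt n$ is tight as well.

Let $\phi$ be the characteristic function of $H_1$. By tightness, there is $s>0$ with $|\phi(s/\sqrt n)|^{2n}\ge1/2$ for all $n$. Hence
$$n\,\mathbb E\Big[1-\cos\frac{s(H_1-H_2)}{\sqrt n}\Big]=n\big(1-|\phi(s/\sqrt n)|^2\big)\le\log2.$$
Fatou's lemma gives $\mathbb E(H_1-H_2)^2<\infty$, and so $\mathbb EH_1^2<\infty$. This is a contradiction.

Finally, $A$ lies in no affine hyperplane. So the conclusion of Theorem 1(b) would imply the annealed CLT with positive definite $\Sigma$, and it fails too. ∎

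## 9. Proof of Theorem 3

The Doeblin condition gives $h_n\le(1-\kappa)^n$, so (M) holds. It also gives $\lambda^t_x\ge\kappa\pi$ for all $x$ and all $t\ge1$, in every exploration.

In Sections 2–7, the assumption $a,b\in A$ entered only through Lemma 5, which was used only to prove (3.3) and (5.2). We prove these two estimates directly.

**Proof of (3.3).** At each time $t\ge1$, the maximal coupling gives $\mathbf P(O_t=O'_t\mid\mathcal G_t)\ge\kappa^{|\Lambda|}$. Choose $L\ge1$ with $D(L)\le1/4$. Apply (3.1) and (3.2) with $s=n$ and $u=n+L$, and then Lemma 4:
$$\mathbf P(\tau\le n)\ge\kappa^{|\Lambda|L}\,\mathbf E\big(1-\bar M_n(L)\big)_+\ge\kappa^{|\Lambda|L}\big(\tfrac12-\bar M_0(n/3)\big).$$
This implies (3.3).

**Proof of (5.2).** The set $A_+$ has at least two elements. Take $a,b\in A_+$ with $\ell\cdot a>\ell\cdot b$. Pathwise,
$$M_u(n)\le w\sum_{i>n}(1-\kappa)^i+M_\lambda(u).$$
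Under the hypothesis of Lemma 8, it follows that $|Y_u-y_u|\le C$ for all $u\in[m/2,m]$.

At any time $t\ge1$, conditionally on $\mathcal F_t$, the following hold.

* If the walkers are at the same site, they move to different sites with probability at least $\kappa\int\big(1-\sum_zp(\eta,z)^2\big)\,\pi(d\eta)>0$.
* If they are at different sites, each pair of steps in $A_+\times A_+$ has probability at least $c$, because the model is on-site. Choose the pair $(a,b)$ if $y_t\ge0$, and $(b,a)$ otherwise. This increases $|y_t|$ by $\ell\cdot(a-b)$ and leaves the walkers at different sites.

So with probability at least $c^L$ we have $|y_{u+L}|-|y_u|\ge(L-1)\,\ell\cdot(a-b)$. For a large fixed $L$, this gives (5.2). The rest of the proof of Theorem 1 is unchanged. ∎
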